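\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\hm}{\mathfrak h}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{The birth of a cut without analyticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the eigenvalues near a singular exterior point of a unitary ensemble, or of any $\beta$-ensemble, when the potential is merely continuous. Nothing is assumed about the support or the density of the equilibrium measure. In every double scaling limit the new cut is asymptotically a mixture of two $\beta$-ensembles of consecutive sizes. If the point is non-degenerate and the sizes are bounded, these ensembles are Gaussian. They are centered at the singular point under a Dini--Lipschitz condition, which we show to be sharp. For $\beta=2$, eigenvalues enter the new cut at the half-integer values of an explicit parameter under a weak doubling condition, which allows any number of cuts and other singular points. In the one-cut case this rule holds for all $C^\infty$ potentials, and it fails in $C^p$ for every finite $p$. The proofs use correlation inequalities and potential theory.
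\end{abstract}

\section{Introduction}

Fix $\beta>0$. For a weight $w$ on $\R$, let $\PP_n^w$ be the law of the random set of $n$ points, called eigenvalues, with joint density
\begin{equation}\label{ens}
\frac{1}{n!\,Z_n(w)}\,|\Delta(x)|^\beta\prod_{j=1}^n w(x_j),\qquad \Delta(x)=\prod_{i<j}(x_j-x_i).
\end{equation}
We are interested in the weights
\begin{equation}\label{weight}
w=e^{-\beta NV/2},\qquad N=n/t,
\end{equation}
with $t$ close to $1$. Throughout the paper $V:\R\to\R$ is continuous and $V(x)/\log|x|\to+\infty$ as $|x|\to\infty$. For $\beta=2$ we obtain the eigenvalues of the unitary ensemble with potential $V/t$. Their correlation kernel is
\begin{equation}\label{kernel}
K_{n,t}(x,y)=\sqrt{w(x)w(y)}\,\sum_{j=0}^{n-1}\pi_j(x)\pi_j(y),
\end{equation}
where the $\pi_j$ are the orthonormal polynomials for $w$.

Let $\mu$ be the equilibrium measure in the external field $V$, let $S$ be its support, and put $U(z)=\int\log|z-y|\,d\mu(y)$. The set $S$ is compact and $U$ is continuous on $\C$. After adding a constant to $V$, we have
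\begin{equation}\label{EL}
\Phi:=V-2U\geq0\ \text{ on }\R,\qquad \Phi=0\ \text{ on }S,
\end{equation}
and these conditions characterize $\mu$; see \cite[Chapter I]{ST}. By a \emph{singular exterior point} we mean an isolated zero $x^*$ of $\Phi$. It lies outside $S$, because $\mu$ has no atoms. When $t$ increases through $1$, eigenvalues begin to collect near $x^*$.

\medskip

Eynard \cite{Eynard} predicted that these eigenvalues behave like those of a matrix of finite size. Claeys \cite{Claeys} proved this for $\beta=2$ and real analytic $V$, assuming that $\Phi''(x^*)>0$, that $S$ is an interval and that there is no other singular point. In the window $|t-1|=O(\log n/n)$ he found the kernel of the $k\times k$ GUE, where $k$ is the non-negative integer nearest to an explicit multiple $s$ of $(t-1)n/\log n$. At half-integer $s$ he found a combination of two such kernels. Independently, Mo \cite{Mo} and Bertola and Lee \cite{BL} treated zeros of $\Phi$ of any even order. The paper \cite{BL} also has sharper error terms and a sketch of the case of several cuts. Bertola, Lee and Mo \cite{BLM} constructed perturbations of $V$ for which the new cut holds a growing number of eigenvalues. For general $\beta$ and $t=1$, Fan, Guionnet, Song and Wang \cite{FGSW} showed that the new cut is empty if $\beta>1$ and occupied if $\beta<1$. They allow $V$ to be only $C^2$ near $x^*$.

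All these proofs need $V$ to be analytic near $S$, since they rest on Riemann--Hilbert analysis or on expansions of the partition function. In the bulk and at regular edges, universality is known without analyticity; see for instance \cite{LL,MM}. Our purpose is to find out how much regularity the birth of a cut requires. The theorem of \cite{Claeys} makes three assertions: it gives the shape of the limit, its center, and the values of $t$ at which it changes. We show that these require three different degrees of regularity.

\subsection{Statement of results}

Let $x^*$ be a singular exterior point. Choose $\delta>0$ so that $\Phi$ has no other zero in $[x^*-2\delta,x^*+2\delta]$, and put
\[
I=[x^*-\delta,x^*+\delta],\qquad E=\{x\in\R:\Phi(x)=0\}\setminus\{x^*\}.
\]
Let $X$ be the set of eigenvalues in $I$, and let $\sigma=\sigma_{n,t}$ be the expectation of its cardinality $|X|$. We interpolate between ensembles of consecutive sizes by writing
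\[
\PP^W_{k+\lambda}=(1-\lambda)\PP_k^W+\lambda\PP^W_{k+1},\qquad k=0,1,2,\dots,\quad 0\le\lambda<1.
\]
Likewise $\mathbb K_\alpha(u,v;k)$ denotes the kernel \eqref{kernel} of size $k$ for the weight $e^{-|u|^\alpha}$, and it is extended to non-integer sizes by linear interpolation. Thus $\mathbb K_2$ is the GUE kernel, and $\mathbb K_\alpha(u,v;0)=0$. We write $\|\cdot\|$ for the total variation norm.

The first theorem has no hypothesis beyond the standing ones, and it covers every rate at which $t$ may tend to $1$.

\begin{theorem}\label{T1}
Let $\beta>0$, let $V$ be continuous, and let $x^*$ be a singular exterior point. Let $n\to\infty$ and $t\to1$ in an arbitrary way. There are functions $U_{n,t}$, harmonic in a fixed complex neighborhood of $I$ and converging uniformly to $U$ there, such that
\begin{equation}\label{W}
\big\|\operatorname{Law}(X)-\PP_\sigma^{W}\big\|\to0,\qquad W=e^{-\beta N(V-2U_{n,t})/2}\,\mathbf 1_I .
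\end{equation}
For every $\sigma_0>0$ there is a sequence $t_n\to1$ with $\sigma_{n,t_n}=\sigma_0$ for all large $n$.
\end{theorem}

To identify the limit we need information about $\Phi$ near $x^*$, for instance
\begin{equation}\label{power}
\Phi(x)=(c+o(1))|x-x^*|^\alpha\quad\text{as }x\to x^*,\qquad c>0,\ \alpha\ge1 .
\end{equation}
Let $\omega$ be the modulus of continuity of $V$ on an interval $[-R,R]$ whose interior contains $E$ and $[x^*-2\delta,x^*+2\delta]$.

\begin{theorem}\label{T2}
In the setting of Theorem \ref{T1}, suppose that $\sigma$ stays bounded and that one of the following holds.
\begin{itemize}
\item[(a)] $V$ is $C^2$ near $x^*$ and $\Phi''(x^*)>0$, so that \eqref{power} holds with $\alpha=2$ and $c=\Phi''(x^*)/2$.
\item[(b)] Condition \eqref{power} holds, and $\omega(r)=o(|\log r|^{1-\alpha})$ as $r\to0$.
\end{itemize}
Then there are points $x_{n,t}\to x^*$, with $x_{n,t}=x^*$ in case (b), such that
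\begin{equation}\label{law}
\Big\|\operatorname{Law}\big((cn)^{1/\alpha}(X-x_{n,t})\big)-\PP_\sigma^{\exp(-\beta|u|^\alpha/2)}\Big\|\to0 .
\end{equation}
If $\beta=2$, then also, uniformly for bounded $u,v$,
\begin{equation}\label{kerlim}
\frac1{(cn)^{1/\alpha}}K_{n,t}\Big(x_{n,t}+\frac u{(cn)^{1/\alpha}},\,x_{n,t}+\frac v{(cn)^{1/\alpha}}\Big)=\mathbb K_\alpha(u,v;\sigma)+o(1).
\end{equation}
If $V$ is locally H\"older continuous and \eqref{power} holds, the assumption that $\sigma$ is bounded is equivalent to $(t-1)n/\log n$ being bounded from above.
\end{theorem}

Next we compute $\sigma$ for $\beta=2$. For a compact set $F\subset\R$ of positive capacity, $g_F$ is the Green function of $\overline\C\setminus F$ with pole at infinity. For an interval $T$, let $2T$ be the concentric interval of twice the length. We use the following condition.
\begin{itemize}
\item[(D)] There is a compact set $B\subset E$ of capacity zero such that $E\setminus B$ is open in $\R$, and such that for each compact $F\subset E\setminus B$ and each $A>0$,
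\[
\mu(2T)\le C_{F,A}\big(\mu(T)+|T|^A\big)\qquad\text{for all intervals $T$ with }2T\subset F.
\]
\end{itemize}

\begin{theorem}\label{T3}
Let $\beta=2$, let $V$ be locally H\"older continuous, and assume \eqref{power} and {\rm(D)}. Let $n\to\infty$ and $t\to1$ in such a way that
\begin{equation}\label{s}
s=\alpha\,g_E(x^*)\,(t-1)\frac n{\log n}
\end{equation}
stays bounded. Then \eqref{law} and \eqref{kerlim} hold with $x_{n,t}=x^*$. If $s$ stays away from $\frac12,\frac32,\dots$, then $\sigma=k+o(1)$, where $k$ is the non-negative integer nearest to $s$. If $s\to k+\frac12$ with $k\ge0$, then $k-o(1)\le\sigma\le k+1+o(1)$.
\end{theorem}

\begin{example}\label{ex}
The inequality in (D) is immediate if $\mu$ has a positive continuous density on $E\setminus B$.

Condition (D) also holds if $V$ is $C^\infty$ in the interior of $E$ and $B=\partial E$ has capacity zero, for instance if $E$ has countably many components. The density may then vanish to any order on any set. Indeed, $U$ is harmonic in the upper half-plane with smooth boundary values $V/2$ on $E\setminus B$, so the density of $\mu$, a multiple of the normal derivative of $U$, is smooth there. Now replace the density by a Taylor polynomial $P$ of degree at least $A$, and use that $\int_{2T}|P|\le C\int_T|P|$ with $C$ depending only on the degree.

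If $V$ is real analytic, then $E$ is a finite union of intervals and points \cite{DKM}, and \eqref{power} holds with $\alpha$ even. So Theorem \ref{T3} applies at every singular exterior point of every real analytic potential. For $E=[a,b]$ and $x^*>b$ we have $g_E(x^*)=\int_b^{x^*}((x-a)(x-b))^{-1/2}dx$, and the case $\alpha=2$ gives \cite[Theorem 1.1]{Claeys}.
\end{example}

For $\alpha=2$, condition (b) of Theorem \ref{T2} is the Dini--Lipschitz condition $\omega(r)=o(1/|\log r|)$. Our last theorem shows that $o$ cannot be replaced by $O$ here, and that $C^\infty$ cannot be replaced by $C^p$ in Example \ref{ex}.

\begin{theorem}\label{T4}
There are potentials, real analytic near a singular exterior point $x^*$ with $\Phi''(x^*)>0$, that have the following properties.
\begin{itemize}
\item[(a)] For each $\beta>0$ there is one with $\omega(r)=O(1/|\log r|)$ for which \eqref{law} is false with $x_{n,t}=x^*$, along a sequence $n\to\infty$, $t\to1$ with $\sigma=1$.
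\item[(b)] For $\beta=2$ and each finite $p$ there is one in $C^p(\R)$ with $E=S=[0,2]$, for which $\sigma\to0$ along a sequence on which $s$ converges to a number in $(\frac12,\frac32)$.
\end{itemize}
\end{theorem}

\begin{remark}
We obtain no rates of convergence, whereas \cite{Claeys,BL} give them for analytic potentials. For $\beta\ne2$ and H\"older $V$ we locate the transitions only up to $O(\log n/n)$ in $t$. We do not claim that (D) is necessary.
\end{remark}

\subsection{Outline of the paper}

Section \ref{S2} contains three inequalities which hold for all weights. In Section \ref{S3} we use them to compare the mean potential of the eigenvalues outside $I$ with $NU$. In Section \ref{S4} we estimate a Christoffel function at $x^*$; this is the only place where (D) is used. Theorems \ref{T1}--\ref{T3} are proved in Section \ref{S5}, and Theorem \ref{T4} in Section \ref{S6}. As in \cite{Eynard,FGSW}, we split the ensemble according to the number of eigenvalues near $x^*$.

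We fix the set
\[
\Sigma=[-R,R]\setminus(x^*-2\delta,x^*+2\delta).
\]
The letters $C$ and $c_0$ denote positive constants, independent of $n$ and $t$, which may change from line to line. We always take $n$ large.

\section{Correlation inequalities}\label{S2}

We use the four functions theorem of Ahlswede and Daykin \cite{AD}, in the form of \cite[Theorem 2.1]{KR}. It states that if non-negative functions on $\R^m$ satisfy $f_1(x)f_2(y)\le f_3(x\vee y)f_4(x\wedge y)$ for all $x,y$, then $\int f_1\int f_2\le\int f_3\int f_4$ for every $\sigma$-finite product measure. Here $\vee$ and $\wedge$ are the coordinatewise maximum and minimum.

The ordered eigenvalues have density proportional to $\mathcal D(x)=\prod_{i<j}(x_j-x_i)_+^\beta$ with respect to a product measure. One checks factor by factor that
\begin{equation}\label{MTP}
\mathcal D(x)\mathcal D(y)\le\mathcal D(x\vee y)\mathcal D(x\wedge y).
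\end{equation}
This property of Coulomb gases is known; see \cite{KR,BKM}. It implies the FKG inequality: reweighting the ensemble by an increasing function of the ordered eigenvalues raises the mean of every increasing function, and reweighting by a decreasing function lowers it.

In this section $w$ is any bounded weight with compact support. We write $\#A$ for the number of eigenvalues in $A$, and $\mathcal N(f)=\sum_jf(x_j)$. We put $w_y(x)=|x-y|^\beta w(x)$ for $y\in\R$, and $w_\infty=w$. The weight $w_{y_1,\dots,y_k}$ is defined by iteration.

Under $\tilde x=1/(y-x)$ we have $|x_i-x_j|=|\tilde x_i-\tilde x_j||y-x_i||y-x_j|$. Let $\tilde w\,d\tilde x$ be the image of $|x-y|^{\beta(m-1)}w\,dx$. Then this change of variables maps
\begin{equation}\label{mob}
\PP_m^w\mapsto\PP_m^{\tilde w},\qquad \PP_{m-1}^{w_y}\mapsto\PP_{m-1}^{\tilde w}.
\end{equation}
The FKG inequality applies to these two ensembles even if $\tilde w$ has unbounded support.

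\begin{lemma}\label{inter}
For $y\in\R\cup\{\infty\}$ and every half-line $A$ we have $|\EE_m^w\#A-\EE_{m-1}^{w_y}\#A|\le2$. Consequently
\[
|\EE_m^w\mathcal N(f)-\EE_{m-1}^{w_y}\mathcal N(f)|\le2\|f\|_{BV},
\]
where $\|f\|_{BV}$ is the supremum of $|f|$ plus the variation of $f$, on an interval containing the support of $w$.
\end{lemma}

\begin{proof}
The difference $d(A)=\EE_m^w\#A-\EE_{m-1}^{w_y}\#A$ is a signed measure of total mass $1$. First let $y=\infty$ and $A=(a,\infty)$. Given that the largest point of $\PP_m^w$ equals $b$, the others have the law $\PP_{m-1}^w$ reweighted by the decreasing function $\prod(b-x_j)_+^\beta$. By FKG, $d(A)\le1$. Conditioning on the smallest point gives $d(A)\ge0$ in the same way. Taking complements, $0\le d\le1$ on all half-lines.

For finite $y$, \eqref{mob} now gives $0\le d\le1$ on all arcs of $\R\cup\{\infty\}$ with an endpoint at $y$. A half-line or its complement is a difference of two such arcs, so $|d(A)|\le2$. The last assertion follows by integration by parts.
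\end{proof}

\begin{lemma}\label{tilt}
Let $w$ be supported in an interval of length $\ell$, let $f$ be real and Lipschitz there, and put $\theta=\ell\operatorname{Lip}(f)$. With $C$ depending only on $\beta$,
\[
\log\EE_m^w e^{\mathcal N(f)-\EE_m^w\mathcal N(f)}\le C\theta(1+\theta),\qquad
\|\PP_m^{we^f}-\PP_m^w\|^2\le C\theta(1+\theta).
\]
\end{lemma}

\begin{proof}
Rescale the interval to $[0,1]$ and let $A=(a,\infty)$. If $\theta\le\beta/2$, then $f(x)-\beta\log(2-x)$ is non-decreasing. By FKG and two applications of Lemma \ref{inter},
\[
\EE_m^{we^f}\#A\ge\EE_m^{w_2}\#A\ge\EE_{m+1}^w\#A-2\ge\EE_m^w\#A-4 .
\]
The same holds with $w$ and $we^f$ exchanged. Splitting a general $f$ into $\lceil2\theta/\beta\rceil$ equal parts, we get $|\EE_m^{we^f}\#A-\EE_m^w\#A|\le C(1+\theta)$. Integration against $f'(a)\,da$ gives
\[
\EE_m^{we^f}\mathcal N(f)-\EE_m^w\mathcal N(f)\le C\theta(1+\theta).
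\]
Jensen's inequality gives $\log\EE_m^we^{\mathcal N(f)}\le\EE_m^{we^f}\mathcal N(f)$, which proves the first bound. The left side of the last display is the sum of the two relative entropies between $\PP_m^{we^f}$ and $\PP_m^w$, so Pinsker's inequality proves the second.
\end{proof}

\begin{lemma}\label{concave}
Let $I'\subset I$ be an interval and let $w$ be supported in $\Sigma\cup I'$. Put $p_k=\PP_n^w(\#I'=k)$ and $\gamma=(35|I'|/\delta)^\beta$. Then $p_{k+1}p_{k-1}\le\gamma p_k^2$ for $1\le k<n$.
\end{lemma}

\begin{proof}
Apply \eqref{mob} with $y=x^*-3\delta/2$. The image $A$ of $I'$ has length at most $4|I'|/\delta^2$. It lies to the left of the image $A'$ of $\Sigma$, at distance at least $4/(35\delta)$. Let $F_k(x)$ equal $\mathcal D(x)$ if $x_1,\dots,x_k\in A$ and $x_{k+1},\dots,x_n\in A'$, and $0$ otherwise. We claim that for $a,b\in\R$ and $u,v\in\R^{n-1}$,
\[
F_{k+1}(a,u)\,F_{k-1}(v,b)\le\gamma\,F_k(a,u\vee v)\,F_k(u\wedge v,b).
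\]
If the left side is not zero, both configurations on the right have exactly their first $k$ points in $A$. Use \eqref{MTP} for $u$ and $v$, together with $u_i-a\le u_i\vee v_i-a$ and $b-v_i\le b-u_i\wedge v_i$. For $i=k$ we have $a,u_k\in A$ and $v_k\in A'$, so that $(u_k-a)^\beta\le\gamma(u_k\vee v_k-a)^\beta$. This proves the claim. Apply the four functions theorem in $u,v$, and then integrate over $a$ and $b$.
\end{proof}

\section{Comparison with the equilibrium measure}\label{S3}

Let $n/2\le N\le2n$ and $\varepsilon\ge\log n$. We call a positive continuous weight $w=e^{-\beta NU-\varphi}$ \emph{$(N,\varepsilon)$-regular on $\Sigma$} if
\begin{itemize}
\item $\varphi\ge-\varepsilon$ on $\Sigma$, and $\varphi\le\varepsilon$ on $S$;
\item $\log w$ varies by at most $\varepsilon$ on each subinterval of $\Sigma$ of length $e^{-\varepsilon}$.
\end{itemize}
Regularity on $\Sigma\cup I$ means the same with $\Sigma\cup I$ and $S\cup\{x^*\}$ in place of $\Sigma$ and $S$. The constants in our estimates for regular weights depend only on $\beta,\mu,\Sigma,I$ and on the parameters shown as subscripts.

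The weight \eqref{weight} has $\varphi=\beta N\Phi/2$. It is $(N,\varepsilon_n)$-regular on $\Sigma\cup I$, where $\varepsilon_n$ is the least $\varepsilon\ge\log n$ with $\beta n\,\omega(e^{-\varepsilon})\le\varepsilon$. From this definition,
\begin{equation}\label{eps}
\varepsilon_n=\begin{cases}o(n)&\text{for every continuous }V,\\ o(n^{1/\alpha})&\text{if }\omega(r)=o(|\log r|^{1-\alpha}),\\ O(\log n)&\text{if $V$ is locally H\"older continuous.}\end{cases}
\end{equation}

\subsection{Weighted polynomials}

Let $P$ be a polynomial of degree at most $m\le n$, and let $T$ be a compact interval. By Markov's inequality, $|P|\ge\frac12\max_T|P|$ on a subinterval of length $|T|/(4(m+1)^2)$. Hence
\begin{equation}\label{markov}
\max_T|P|^\beta\le C(m+1)^2|T|^{-1}\int_T|P|^\beta .
\end{equation}
If $w$ is $(N,\varepsilon)$-regular on $\Sigma$, the choice $|T|=e^{-\varepsilon}$ gives
\begin{equation}\label{nik}
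\max_\Sigma|P|^\beta w\le e^{C\varepsilon}\int_\Sigma|P|^\beta w .
\end{equation}
The function $\log|P|-NU-(m-N)g_S$ is subharmonic and bounded above in $\C\setminus S$, and $g_S$ tends to $0$ quasi-everywhere on $S$. So \eqref{nik} and the extended maximum principle \cite[Section 3.6]{Ransford} give
\begin{equation}\label{BW}
|P(z)|^\beta\le e^{\beta NU(z)+\beta(m-N)g_S(z)+C\varepsilon}\int_\Sigma|P|^\beta w,\qquad z\notin S .
\end{equation}
Given all the other eigenvalues, an eigenvalue has density $|P|^\beta w/\int|P|^\beta w$, where $\deg P=n-1$. However $w$ is defined outside $\Sigma$, the one-point function $\rho$ of $\PP_n^w$ therefore satisfies
\begin{equation}\label{rho}
\rho(x)\le e^{-\varphi(x)+\beta(n-1-N)g_S(x)+C\varepsilon},\qquad x\notin S .
\end{equation}

\begin{remark}\label{loc}
Consider the weight \eqref{weight} with $t\to1$. Let $I'\subset I$ be a fixed closed interval with $x^*$ in its interior. Outside $\Sigma\cup I'$ we have $\Phi(x)\ge c_0\log(2+|x|)$. Since $\varepsilon_n$ and $n-N$ are $o(n)$, \eqref{BW} shows that
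\[
\int_{\R\setminus(\Sigma\cup I')}|P|^\beta w\le e^{-c_0n}\int_\Sigma|P|^\beta w,\qquad\deg P<n .
\]
Thus restricting $w$ to $\Sigma\cup I'$ changes the ensemble and $\sigma$ by exponentially small amounts. For $\beta=2$ it changes the $L^2(w)$ norms of these polynomials by a factor $1+O(e^{-c_0n})$. So on $I'$ it changes the kernel $K(x,y)$ by $O(e^{-c_0n})\sqrt{K(x,x)K(y,y)}$. We may therefore prove all theorems with $w$ restricted to $\Sigma\cup I$, and we may decrease $\delta$.
\end{remark}

\subsection{The potential of the remaining eigenvalues}

For a weight $w$ restricted to $\Sigma$, define
\[
L_m^w(y)=\frac{Z_{m-1}(w_y)}{Z_m(w)},\qquad u_m(z)=\EE_m^w\sum_j\log|z-x_j| .
\]
These symbols will always refer to the restriction to $\Sigma$. On $\Sigma$, the product $\rho_m=wL_m^w$ is the one-point function of $\PP_m^w$.

\begin{proposition}\label{mean}
Let $w$ be $(N,\varepsilon)$-regular on $\Sigma$ and let $n/2\le m\le n$. On $I$ we have
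\begin{gather}
|u_m'-NU'|+|(\log L_m^w)'-\beta NU'|\le C(\varepsilon+|m-N|),\label{der}\\
c_0(m-N)_+-C(N-m)_+-C\varepsilon\le\log L_m^w-\beta NU\le C(m-N)_++C\varepsilon.\label{size}
\end{gather}
\end{proposition}

\begin{proof}
Put $a=\log(Z_{m-1}(w)/Z_m(w))$ and $D=a+\beta(u_m-NU)$. We first show that
\begin{equation}\label{mf}
\log L_m^w(x)=a+\beta u_m(x)+O(\varepsilon),\qquad x\in\Sigma\cup I .
\end{equation}
Let $f(y)=\log|x-y|$. Then $\log L_m^w(x)-a=\log\EE_{m-1}^we^{\beta\mathcal N(f)}$. By Jensen's inequality this lies between $\beta\EE_{m-1}^w\mathcal N(f)$ and $\beta\EE_{m-1}^{w_x}\mathcal N(f)$. By \eqref{nik}, $\rho_m$ and $\rho_{m-1}$ are at most $1/r$ with $r=e^{-C\varepsilon}$. The function $f_r=\max(f,\log r)$ has $\|f_r\|_{BV}\le C\varepsilon$ and $\int(f_r-f)=2r$. Lemma \ref{inter} now gives
\begin{align*}
\EE_{m-1}^{w_x}\mathcal N(f)&\le\EE_{m-1}^{w_x}\mathcal N(f_r)\le\EE_m^w\mathcal N(f_r)+C\varepsilon\le u_m(x)+C\varepsilon,\\
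\EE_{m-1}^{w}\mathcal N(f)&\ge\EE_{m-1}^{w}\mathcal N(f_r)-2\ge\EE_m^w\mathcal N(f_r)-C\varepsilon\ge u_m(x)-C\varepsilon .
\end{align*}
This proves \eqref{mf}. In particular
\begin{equation}\label{Drho}
D=\log\rho_m+\varphi+O(\varepsilon)\qquad\text{on }\Sigma .
\end{equation}

By \eqref{Drho}, $D\le C\varepsilon$ on $S$. Since $D-\beta(m-N)g_S$ is bounded and subharmonic off $S$,
\begin{equation}\label{Dup}
D\le\beta(m-N)g_S+C\varepsilon\qquad\text{in }\C\setminus S .
\end{equation}

For a lower bound, consider the compact set $G=\{x\in\Sigma:\rho_m(x)\ge1/n\}$. Put $m'=\int_G\rho_m$ and $\tilde u(z)=\int_G\log|z-x|\rho_m(x)\,dx$. Then $m'=m+O(1)$, and $\tilde u=u_m+O(1)$ on bounded sets. Let $g=g_\Sigma$ if $m'\ge N$, and $g=U$ otherwise. In both cases $NU+(m'-N)g$ is continuous and subharmonic in $\C$. Hence
\[
H=a+\beta\big(\tilde u-NU-(m'-N)g\big)
\]
is continuous, bounded, and superharmonic off $G$. On $G$ we have $H\ge-C\varepsilon-C(N-m)_+$ by \eqref{Drho}. By the minimum principle this holds everywhere. So on bounded sets
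\begin{equation}\label{Dlow}
D\ge\beta(m-N)_+\,g_\Sigma-C(N-m)_+-C\varepsilon .
\end{equation}

As $g_\Sigma>0$ on $I$, \eqref{size} follows from \eqref{mf}, \eqref{Dup} and \eqref{Dlow}. In the disk $|z-x^*|<2\delta$ the function $D$ is harmonic and bounded by $C(\varepsilon+|m-N|)$. This bounds $D'$ on $I$, which is the first part of \eqref{der}. Finally, Lemma \ref{inter} gives
\[
(\log L_m^w)'(y)=\beta\,\EE_{m-1}^{w_y}\sum_j\frac1{y-x_j}=\beta u_m'(y)+O(1),\qquad y\in I. \qedhere
\]
\end{proof}

Now let $w$ be a weight on $\Sigma\cup I$, and let $p_k=\PP_n^w(\#I=k)$. Integrating out the eigenvalues in $\Sigma$ gives
\begin{equation}\label{pk}
\frac{p_k}{p_0}=\frac1{k!}\int_{I^k}|\Delta(y)|^\beta\prod_{i=1}^kw(y_i)\,L_{n-i+1}^{w_{y_1,\dots,y_{i-1}}}(y_i)\,dy .
\end{equation}

\begin{corollary}\label{window}
Let $w$ be $(N,\varepsilon)$-regular on $\Sigma\cup I$.
\begin{itemize}
\item[(a)] If $\EE_n^w\#I\le A$, then $n-N\le C_A\varepsilon$.
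\item[(b)] If $N-n\ge C\varepsilon$ with $C$ large enough, then $\rho\le1/n$ on $I$.
\end{itemize}
\end{corollary}

\begin{proof}
Part (b) follows from \eqref{rho}. For (a) we may assume $n\ge N$. The weights in \eqref{pk} are $(N,\varepsilon+C_k)$-regular on $\Sigma$. We have $\varphi\ge-\varepsilon$ on $I$, and $\varphi\le C\varepsilon$ on an interval of length $e^{-\varepsilon}$ around $x^*$. So \eqref{size} gives, for fixed $k$,
\[
c_0k(n-N)-C_k\varepsilon\le\log(p_k/p_0)\le Ck(n-N)+C_k\varepsilon,
\]
with $c_0$ and $C$ independent of $k$. Since $\PP_n^w(\#I\le2A)\ge\frac12$, some $j\le2A$ has $p_j\ge1/(4A+2)$. Choose $k$ with $c_0k\ge2AC+1$. Then $p_k\le(4A+2)p_j$ yields the claim.
\end{proof}

\section{The Christoffel function at $x^*$}\label{S4}

In this section $\beta=2$, $w=e^{-NV}$, and $V$ is locally H\"older continuous. We take $m\le n$ with $m-N=O(\log n)$. For $\beta=2$, $L_m^w$ is the reciprocal of the Christoffel function:
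\begin{equation}\label{chr}
L_m^w(y)=\max\Big\{|P(y)|^2:\ \deg P<m,\ \int_\Sigma|P|^2w\le1\Big\}.
\end{equation}
Put $\Lambda_m=w(x^*)L_m^w(x^*)$, and let $\hm$ be the harmonic measure of $\overline\C\setminus E$ at $x^*$. The function $\log|P|-NU-(m-N)g_E$ is subharmonic and bounded above off $E$, and $w=e^{-2NU}$ on $E\cup\{x^*\}$. So the polynomial $P$ which is extremal at $x^*$ satisfies
\begin{equation}\label{harm}
\log\Lambda_m\le2(m-N)g_E(x^*)+\int_E\log(|P|^2w)\,d\hm .
\end{equation}

\begin{proposition}\label{chris}
Under {\rm(D)} we have $\log\Lambda_m\le2(m-N)g_E(x^*)+o(\log n)$. If $m-N\ge c_0\log n$, then $\log\Lambda_m=2(m-N)g_E(x^*)+o(\log n)$.
\end{proposition}

For the lower bound we discretize $N\mu$ by placing zeros at barycenters. This device is taken from Totik \cite{Totik}.

\begin{lemma}\label{atom}
Under {\rm(D)} there are polynomials $P_0$ of degree at most $N$ such that $\psi=\log(|P_0|^2w)$ has the following properties.
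\begin{itemize}
\item[(i)] $\psi(x^*)\ge-C$.
\item[(ii)] Uniformly on $\Sigma$, $\psi\le C\log n$ and $\psi\le-N\Phi+o(n)$.
\item[(iii)] Uniformly on each compact $F\subset E\setminus B$, $\psi\le o(\log n)$.
\end{itemize}
\end{lemma}

\begin{proof}
On each side of $x^*$, multiply $N\mu$ by a constant so as to round its mass down to an integer. The resulting measure $\nu$ satisfies $0\le N\mu-\nu\le C\mu$, so its potential is $NU+O(1)$ on bounded sets. Divide each of its two parts into consecutive intervals $T_j\subset\Sigma$ of mass one. Let $\xi_j$ be the barycenter of $\nu$ on $T_j$, and put $P_0(z)=\prod(z-\xi_j)$. The function
\[
h(y)=\#\{j:\xi_j\le y\}-\nu((-\infty,y])
\]
satisfies $|h|\le1$ and $\int_{T_j}h=0$, and it vanishes outside $\bigcup T_j$.

Since $y\mapsto\log|x^*-y|$ is concave on each $T_j$, Jensen's inequality gives (i). For $x\in\Sigma$ and $r=n^{-A}$, integration by parts against $h$ gives
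\[
\log|P_0(x)|\le\log|P_0(x+ir)|\le NU(x+ir)+C_A\log n .
\]
By continuity, $U(x+ir)=U(x)+o(1)$. Moreover $U(x+ir)$ is the Poisson integral of $U|_\R$, which grows logarithmically and is bounded above by the locally H\"older function $V/2$. Hence $U(x+ir)\le V(x)/2+1/n$ if $A$ is large. This proves (ii).

For (iii), fix $\eta\in(0,1)$ and let $x\in F$. Constants below may depend on $\eta$ and $F$. By (D) with $A=1+1/\eta$, the measure $\tilde\nu=\nu+dy$ is doubling on subintervals of $[x-10n^{-\eta},x+10n^{-\eta}]$, uniformly in $n$ and $x$. As for any doubling measure on the line, there are $a,b>0$ such that
\begin{equation}\label{doub}
C^{-1}\Big(\frac{|T'|}{|T|}\Big)^b\le\frac{\tilde\nu(T')}{\tilde\nu(T)}\le C\Big(\frac{|T'|}{|T|}\Big)^a
\quad\text{for intervals }T'\subset T\subset[x-n^{-\eta},x+n^{-\eta}].
\end{equation}
Let $r_0$ be the largest $r\le n^{-\eta}$ with $\tilde\nu([x-r,x+r])\le1$. Bounding $|x-\xi_j|$ by $\max(|x-\xi_j|,r_0)$ and integrating by parts, we get
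\[
\log|P_0(x)|-\int\log|x-y|\,d\nu(y)\le\int_0^{r_0}\nu([x-r,x+r])\frac{dr}r+\int_{|y-x|>r_0}\frac{h(y)}{x-y}\,dy .
\]
The first integral on the right is bounded, by \eqref{doub}. In the second, the region $|y-x|>n^{-\eta}/2$ contributes at most $2\eta\log n+C$, even with absolute values inside.

It remains to treat the regions $r<|y-x|<2r$ with $r=2^ir_0\le n^{-\eta}/2$. If there are any, then $\tilde\nu([x-r_0,x+r_0])=1$. For $T=[x-2r,x+2r]$ we then have $\tilde\nu(T)\ge c_0(r/r_0)^a$, while $\tilde\nu(T_j\cap T)\le2$. So \eqref{doub} gives $|T_j\cap T|\le Cr2^{-ia/b}$ for all $j$. Because $\int_{T_j}h=0$, the integral of $h$ over any subinterval of $T$ is $O(r2^{-ia/b})$. By the second mean value theorem the region contributes $O(2^{-ia/b})$, which is summable in $i$. Thus $\psi(x)\le4\eta\log n+C$, and $\eta$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Proposition \ref{chris}]
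Let $\eta>0$ be small. Since $\hm(B)=0$, there is a compact $F\subset E\setminus B$ with $\hm(E\setminus F)<\eta$. As $F$ lies in the interior of $E$, $\hm$ has a bounded density on $F$. Using $\log x\le x$, we see that $F$ contributes at most $C_F$ to the integral in \eqref{harm}. By \eqref{nik}, $E\setminus F$ contributes at most $C\eta\log n$. This proves the upper bound.

For the lower bound we use two Fekete polynomials, see \cite[Section 5.5]{Ransford}. Since $B$ has capacity zero, there is a monic $q$ of some degree $d$, with zeros in $B$, such that $|q|<e^{-d/\eta^2}$ on $B$. There is also a polynomial $Q$ of some degree $d'$ with $|Q|<1$ on $E$ and $\log|Q(x^*)|\ge d'(g_E(x^*)-\eta)$. Let $B'$ be an open neighborhood of $B$ on which both upper bounds hold. Put
\[
P=P_0\,q^i\,Q^j,\qquad i=\Big\lfloor\frac{\eta\log n}d\Big\rfloor,\quad j=\Big\lfloor\frac{m-1-N-\eta\log n}{d'}\Big\rfloor\ge0 .
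\]
Then $\deg P<m$. We estimate $|P|^2w$ by Lemma \ref{atom}, with $C$ independent of $\eta$. On $B'\cap\Sigma$ it is at most $n^{C-2/\eta+o(1)}\le1$. On the compact set $E\setminus B'$ it is at most $n^{C\eta}$. The rest of $\Sigma$ is compact, because $E\cup B'$ is open, and $\Phi>0$ on it. There $|P|^2w$ is exponentially small, since $q^iQ^j$ is bounded by a power of $n$. On the other hand,
\[
\log(|P(x^*)|^2w(x^*))\ge2(m-N)g_E(x^*)-C\eta\log n .
\]
Insert a multiple of $P$ in \eqref{chr} and let $\eta\to0$.
\end{proof}

\section{Universality in the new cut}\label{S5}

As allowed by Remark \ref{loc}, we restrict the weight \eqref{weight} to $\Sigma\cup I$. Let $Y$ be the set of eigenvalues in $\Sigma$, and define
\[
U_{n,t}(z)=\frac1N\,\EE\sum_{y\in Y}\log|z-y|,\qquad f_Y(x)=\beta\Big(\sum_{y\in Y}\log|x-y|-NU_{n,t}(x)\Big).
\]
With $W$ as in \eqref{W}, the conditional law of $X$ given $Y$ is exactly $\PP_k^{We^{f_Y}}$, where $k=n-|Y|$.

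For $x\in I$, both $f_Y'(x)$ and $f_Y''(x)$ are centered linear statistics of the whole ensemble. Their test functions vanish on $I$ and have Lipschitz extensions to $[-R,R]$, uniformly in $x$. The variable $|X|$ is also a linear statistic with a Lipschitz test function. Put $\Gamma=\max_I|f_Y'|$. Since $\Gamma^2\le C\int_I(|f_Y'|^2+|f_Y''|^2)$, Lemma \ref{tilt} gives
\begin{equation}\label{mom}
\EE\,\Gamma^2\le C,\qquad \EE\,e^{|X|-\sigma}\le C .
\end{equation}

\subsection{Proof of Theorem \ref{T1}}

For $t=1$, the empirical measure lies outside a given weak neighborhood of $\mu$ with probability at most $e^{-c_0n^2}$ \cite[Theorem 2.6.1]{AGZ}. On $(\Sigma\cup I)^n$, replacing $t=1$ by $t=1+o(1)$ changes the density by a factor $e^{o(n^2)}$. So the mean empirical measure still tends to $\mu$. Hence $\sigma=o(n)$, and $U_{n,t}\to U$ uniformly for $|z-x^*|\le3\delta/2$.

Fix a short interval $I'\subset I$ centered at $x^*$. We first treat $|X|$. By Remark \ref{loc} we may restrict the weight to $\Sigma\cup I'$ and apply Lemma \ref{concave}, with $\gamma\le\frac14$. Let $k$ be the least index with $p_{k+1}\le\gamma^{-1/2}p_k$. Then $p_j\le\gamma^{1/2}p_{j+1}$ for $j<k$, and $p_{j+1}\le\gamma^{1/2}p_j$ for $j>k$. So the expected distance from $|X|$ to $\{k,k+1\}$ is $O(\gamma^{1/2})$. Since $I'$ is arbitrarily short, the law of $|X|$ is within $o(1)$ of the law on $\{\lfloor\sigma\rfloor,\lfloor\sigma\rfloor+1\}$ with mean $\sigma$.

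Next let $k=n-|Y|$ take one of these two values. Conditioning on $X\subset I'$ and applying Lemma \ref{tilt} on $I'$, we find
\begin{equation}\label{three}
\|\PP_k^{We^{f_Y}}-\PP_k^W\|\le C\Big(\PP_k^{We^{f_Y}}(X\not\subset I')+\PP_k^W(X\not\subset I')+\sqrt{\theta(1+\theta)}\Big),\qquad\theta=|I'|\,\Gamma .
\end{equation}
The first term has exponentially small mean, by Remark \ref{loc}. The third has mean $O(|I'|^{1/2})$, by \eqref{mom}.

For the second term, choose a fixed interval $T\subset I'$ around $x^*$ with $\max_T\Phi<\inf_{I\setminus I'}\Phi$. Since $V-2U_{n,t}\to\Phi$ uniformly on $I$, we have $\sup_{I\setminus I'}W\le e^{-c_0n}\min_TW$. For $\deg P<k$, Chebyshev's growth bound and \eqref{markov} give $\max_I|P|^\beta\le C_T^{\,k}\int_T|P|^\beta$. As $k=o(n)$, the conditional probability that a given point of $\PP_k^W$ lies outside $I'$ is exponentially small, whatever the other points are. So the second term tends to $0$.

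Averaging \eqref{three} over $Y$ and letting $|I'|\to0$ proves \eqref{W}.

Finally, let $\sigma_0>0$. By Corollary \ref{window} there is a $C$ such that $\sigma>\sigma_0$ for $N=n-C\varepsilon_n$ and $\sigma<\sigma_0$ for $N=n+C\varepsilon_n$. Since $\sigma$ is continuous in $t$ and $\varepsilon_n=o(n)$, the last assertion follows. \qed

\subsection{Proof of Theorem \ref{T2}}

Write $\ell=(cn)^{-1/\alpha}$. The main step is to show that
\begin{equation}\label{resc}
\frac{W(x_{n,t}+\ell u)}{W(x_{n,t})}\to e^{-\beta|u|^\alpha/2}\ \text{ locally uniformly},\qquad
\frac{W(x_{n,t}+\ell u)}{W(x_{n,t})}\le Ce^{-c_0|u|^\alpha}.
\end{equation}

In case (a), take $\delta$ so small that $V\in C^2(I)$ and $\Phi''\ge c$ on $I$. Then $V-2U_{n,t}\to\Phi$ in $C^2(I)$. So $V-2U_{n,t}$ has a unique minimum point $x_{n,t}$ in $I$, this point tends to $x^*$, and Taylor's formula gives \eqref{resc}.

In case (b), put $x_{n,t}=x^*$. Along any subsequence to which Corollary \ref{window}(b) applies, both $\sigma$ and $|K_{n,t}(x,y)|\le\sqrt{\rho(x)\rho(y)}$ tend to $0$, and there is nothing to prove. By Corollary \ref{window}(a) we may thus assume $n-N=O(\varepsilon_n)$. Given $X=\{y_1,\dots,y_k\}$, the set $Y$ is the $(n-k)$-point ensemble on $\Sigma$ with weight $w_{y_1,\dots,y_k}$. We apply Lemma \ref{inter} $k$ times, average over $X$, and use \eqref{der} and \eqref{eps}. This gives
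\[
NU_{n,t}'=u_n'+O(\sigma)=NU'+O(\varepsilon_n)=NU'+o(1/\ell)\qquad\text{on }I .
\]
So the ratio in \eqref{resc} equals $\exp(-\beta N\Phi(x^*+\ell u)/2+o(1)|u|)$, and \eqref{resc} follows from \eqref{power}.

Since $\sigma$ is bounded, \eqref{law} follows from Theorem \ref{T1}, \eqref{resc} and dominated convergence.

\medskip

Now let $\beta=2$. We start from the classical formula
\[
K_{n,t}(x,y)=\frac{\sqrt{w(x)w(y)}}{(n-1)!\,Z_n(w)}\int\Delta(z)^2\prod_{j=1}^{n-1}(x-z_j)(y-z_j)w(z_j)\,dz .
\]
If $x,y\in I$ and $z_j\in\Sigma$, then $(x-z_j)(y-z_j)>0$. Splitting the integral according to which $z_j$ lie in $\Sigma$ therefore gives $K_{n,t}(x,y)=\EE K^Y(x,y)$, where $K^Y$ is the kernel of size $|X|$ for the weight $We^{f_Y}$.

Let $x=x_{n,t}+\ell u$ and $y=x_{n,t}+\ell v$, with $u,v$ bounded. Fix a large $A$. On the event $\{|X|\le A,\ \Gamma\le A\}$ the weight $We^{f_Y}$ also satisfies \eqref{resc}, uniformly in $Y$. So its rescaled moments converge, and $\ell K^Y(x,y)=\mathbb K_\alpha(u,v;|X|)+o(1)$ on this event.

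In general, $We^{f_Y}$ varies by a bounded factor on an interval of length $\ell/(1+\Gamma)$ around $x$. By \eqref{markov} and the extremal property of the kernel on the diagonal, $\ell K^Y(x,x)\le C|X|^2(1+\Gamma)$. By the Cauchy--Schwarz inequality the same bound holds for $\ell|K^Y(x,y)|$. This bound is uniformly integrable, by \eqref{mom}. Letting $A\to\infty$ and using the asymptotic law of $|X|$, we obtain \eqref{kerlim}.

\medskip

Finally, let $V$ be locally H\"older, so that $\varepsilon_n=O(\log n)$, and assume \eqref{power}. Note that $n-N=(t-1)n/t$. If $\sigma$ is bounded, then $n-N\le C\log n$ by Corollary \ref{window}(a).

Conversely, let $n-N\le C\log n$ and put $I'=\{x:|x-x^*|\le n^{-1/(2\alpha)}\}$. By \eqref{rho}, $\rho\le e^{-c_0\sqrt n}$ on $I\setminus I'$, so restricting the weight to $\Sigma\cup I'$ changes $\sigma$ by $o(1)$. For the restricted weight, \eqref{pk} and \eqref{size} give $p_1/p_0\le n^C$. By Lemma \ref{concave}, $p_{k+1}/p_k\le n^C\gamma^k$ with $\gamma=O(n^{-\beta/(2\alpha)})$. This is at most $\frac12$ for all $k$ beyond a fixed $k_0$, so $\sigma$ is bounded. \qed

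\subsection{Proof of Theorem \ref{T3}}

By Theorem \ref{T2}, $\sigma$ is bounded, and \eqref{law} and \eqref{kerlim} hold with $x_{n,t}=x^*$. Fix $k$. On $\Sigma$, the weights in \eqref{pk} differ from $w$ by bounded factors. By \eqref{chr}, replacing them by $w$ changes \eqref{pk} by a bounded factor. By \eqref{der}, for $m=n-O(1)$,
\[
w(y)L_m^w(y)=\Lambda_m\exp\big(-N\Phi(y)+O(|y-x^*|\log n)\big),\qquad y\in I .
\]
Substituting $y_i=x^*+n^{-1/\alpha}u_i$ in \eqref{pk}, we find
\begin{equation}\label{pk2}
\log\frac{p_k}{p_0}=\sum_{i=0}^{k-1}\log\Lambda_{n-i}-\frac{k^2}\alpha\log n+O_k(1).
\end{equation}
So far (D) has not been used. With (D), Proposition \ref{chris} and \eqref{s} give
\[
\log\frac{p_k}{p_0}\le\frac{s^2-(k-s)^2+o(1)}\alpha\,\log n,
\]
with equality if $s\ge\frac14$. The right side is largest when $k$ is the non-negative integer nearest to $s$. If $s$ stays away from the positive half-integers, it follows that $p_j\to0$ for every other fixed $j$. If $s\to k+\frac12$, the same holds for $j\notin\{k,k+1\}$. The variables $|X|$ are uniformly integrable by \eqref{mom}, and the assertions about $\sigma$ follow. \qed

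\section{Sharpness of the regularity assumptions}\label{S6}

As in \cite{FGSW}, we prescribe $\mu$ and $\Phi$ and then define $V=2U+\Phi$. By \eqref{EL}, $\mu$ is the equilibrium measure of $V$. In both examples $x^*=4$ and $\delta=\frac12$, with $\Phi(x)=(x-4)^2$ on $[3,5]$ and $\Phi(x)=x^2$ for large $|x|$.

\subsection{Proof of Theorem \ref{T4}(a)}

The potential will have wells which carry the equilibrium measure but are too narrow to hold an eigenvalue.

Let $\mu$ be the Cantor measure on the middle-thirds set $S\subset[0,1]$. Its potential $U$ is H\"older continuous. Let $\Phi_0\ge0$ be locally Lipschitz, of the above form on $[3,5]$ and near infinity, equal to $\dist(x,[0,1])$ on $[-1,2]$, and zero only on $[0,1]\cup\{4\}$. Put $\chi(x)=(1-\dist(x,[0,1]))_+$ and $\psi=2\chi\cdot(U(4)-U)$. Then $\psi\ge0$, since $U\le\log2$ on $[-1,2]$ and $U(4)\ge\log3$. With a small constant $\kappa>0$, define
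\[
\Phi=\Phi_0+\psi\sum_{j\ge1}a_j\min\Big(1,\frac{\dist(\cdot,S)}{r_j}\Big),\qquad a_j=\frac\kappa{\sqrt{n_j}},\quad r_j=e^{-\sqrt{n_j}} .
\]
The integers $n_j$ are large and grow so fast that $\sum_{i<j}a_i/r_i\le n_j$ and $\sum_{i>j}a_i\le n_j^{-3}$ for all $\kappa\le1$. Since $a_j=\kappa/|\log r_j|$ and $r|\log r|$ increases for small $r$, we have $\sum_ja_j\min(1,r/r_j)\le C/|\log r|$. Hence $\omega(r)=O(1/|\log r|)$.

Let $n=n_j$, and use Theorem \ref{T1} to choose $t\to1$ with $\sigma=1$. Then $|X|=1$ with probability tending to $1$. Define $\tilde V$ like $V$, but with the $j$th minimum replaced by $1$ and the later terms deleted. Let $\Phi_1$ be the sum of $\Phi_0$ and the earlier terms. With $N'=(1-a_j)N$,
\[
N\tilde V=2N'U+2Na_jU(4)+N\tilde\Phi,\qquad\tilde\Phi=\Phi_1+2a_j(1-\chi)(U-U(4)).
\]
For large $j$ we have $\tilde\Phi\ge0$ on $\Sigma$, because $\Phi_0\ge c_0(1-\chi)$ there. Also $\tilde\Phi=0$ on $S\cup\{4\}$, and $N\tilde\Phi\ge-CNa_j^2\ge-C$ on $I$. So, up to a constant factor, $\tilde w=e^{-\beta N\tilde V/2}$ is $(N',C\log n)$-regular on $\Sigma\cup I$.

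The set $\{\dist(\cdot,S)<r_j\}$ has measure $O(r_j^{1/3})$. On it $w/\tilde w\le e^{C\kappa\sqrt n}$, and off it $w/\tilde w=1+O(n^{-2})$. If $C\kappa<\frac13$, then \eqref{nik} for $\tilde w$ gives
\[
\int|P|^\beta|w-\tilde w|\le Cn^{-2}\int|P|^\beta\tilde w,\qquad\deg P<n,
\]
with both integrals over $\Sigma\cup I$. Applying this in one variable at a time, we get
\[
\int|\Delta(x)|^\beta\Big|\prod w(x_i)-\prod\tilde w(x_i)\Big|\,dx\le\big((1+Cn^{-2})^n-1\big)\int|\Delta(x)|^\beta\prod\tilde w(x_i)\,dx .
\]
Thus $\|\PP_n^w-\PP_n^{\tilde w}\|=O(1/n)$, and $\EE_n^{\tilde w}\#I$ is bounded away from $0$ and $\infty$. Corollary \ref{window} gives $n-N'=O(\log n)$.

Under $\PP_n^{\tilde w}$, given $\#I=1$, the eigenvalue in $I$ has density proportional to $\tilde wL_n^{\tilde w}$. By \eqref{der} this is proportional to $\exp(-\beta N\tilde\Phi(y)/2+O(|y-4|\log n))$. Now
\[
N\tilde\Phi(4+u/\sqrt n)\to u^2+2\kappa U'(4)u,\qquad N\tilde\Phi(4+u/\sqrt n)\ge\tfrac12u^2-C|u| .
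\]
So the rescaled eigenvalue converges to a Gaussian variable with mean $-\kappa U'(4)\ne0$. If \eqref{law} held with $x_{n,t}=4$, the mean would be $0$. \qed

\subsection{Proof of Theorem \ref{T4}(b)}

Here $N\mu$ will contain many narrow bumps of mass $\frac34$, which the zeros of a polynomial cannot imitate.

\subsubsection*{Construction of the potential}

Let $p\ge1$ be an integer, and let $b$ be a smooth probability density with support $[-1,1]$. For large integers $M_1<M_2<\cdots$, put $N_j=M_j^{7p+15}$ and
\[
b_j(x)=\frac3{4N_j}\sum_{i=1}^{M_j-1}M_j^7\,b\big(M_j^7(x-i/M_j)\big).
\]
The $C^{p+1}$ norm of $b_j$ is $O(1/M_j)$, and its support has measure at most $2M_j^{-6}$. Once $M_1,\dots,M_{j-1}$ are chosen, there is an $\eta_j>0$ such that the set $G_j$ of points of $[0,1]$ at distance at least $3\eta_j$ from $\{0,1\}$ and from the supports of $b_1,\dots,b_{j-1}$ has measure at least $\frac12$. We choose the $M_j$ inductively so that $M_j\ge\eta_j^{-2}$, $\sum_{i>j}\max b_i\le1/N_j$, $\sum1/M_j<\infty$ and $\sum\int b_j<1$.

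Let $\mu$ have density $b_0+\sum_{j\ge1}b_j$, where $b_0\ge0$ is smooth, has support $[1,2]$, and makes the total mass $1$. Then $S=[0,2]$. The density is in $C^{p+1}(\R)$, so $U\in C^p(\R)$. Take a smooth $\Phi\ge0$ which vanishes exactly on $[0,2]\cup\{4\}$. Then $V\in C^p(\R)$ and $E=S$.

\subsubsection*{Estimate of the Christoffel function}

Write $N=N_j$, $M=M_j$, $\eta=\eta_j$, and let $m\le n$ with $m-N$ and $n-N$ both $O(\log n)$. Let $P$ be admissible in \eqref{chr}. We claim that
\begin{equation}\label{small}
|P(x)|^2w(x)\le CM^{-2}|\sin\pi Mx|^{-3/2},\qquad x\in G_j,
\end{equation}
with $C$ independent of $j$. The proof is a sampling argument like the one behind Cartwright's theorem \cite[Chapter 10]{Boas}.

Fix $x\in G_j$, and let $\Omega$ be the open square of side $4\eta$ centered at $x$. The potentials of $b_0,\dots,b_{j-1}$ are harmonic in $\Omega$. The terms $b_i$ with $i>j$ contribute $O(1)$ to $NU$. The bump of $b_j$ at $i/M$ contributes
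\[
\tfrac34\log\big(|z-i/M|+M^{-7}\big)+O\Big(\frac{M^{-7}}{|z-i/M|+M^{-7}}\Big),
\]
and these errors have a bounded sum. Also $\sum_i\log|z-i/M|-\log|\sin\pi Mz|$ is harmonic in $\Omega$. So there is a holomorphic function $H$ in $\Omega$ such that
\begin{equation}\label{sine}
C^{-1}\le\frac{e^{NU(z)}}{|e^{H(z)}|\,(|\sin\pi Mz|+M^{-6})^{3/4}}\le C,\qquad z\in\Omega .
\end{equation}

Put $f=Pe^{-H}$. By \eqref{BW}, $|f(z)|\le n^Ce^{3\pi M|\operatorname{Im}z|/4}$ in $\Omega$. On $\Omega\cap\R$ we have $w=e^{-2NU}$, so $\int|f|^2(|\sin\pi My|+M^{-6})^{-3/2}dy\le C$ there. Hence the integral of $|f|^2$ over the intervals $[i/M,i/M+M^{-7}]$ contained in $\Omega$ is at most $CM^{-9}$. So for some $\tau\in[0,M^{-7}]$ the points $z_i=i/M+\tau$ satisfy
\begin{equation}\label{sample}
\sum_{|z_i-x|\le\eta}|f(z_i)|^2\le CM^{-2}.
\end{equation}

If $x$ is one of the $z_i$, this gives $|f(x)|\le C/M$. Otherwise we integrate
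\[
\frac{f(z)\,e^{-M(z-x)^2/(2\eta)}}{(z-x)\sin\pi M(z-\tau)}
\]
around a rectangle containing $x$. Its horizontal sides lie on $\operatorname{Im}z=\pm\eta$. Its vertical sides pass midway between consecutive points $z_i$, at a distance between $\eta/2$ and $\eta$ from $x$. At a point $z=x+\xi+iy$ of this contour we have $|\sin\pi M(z-\tau)|\ge c_0e^{\pi M|y|}$ and $y^2\le\eta|y|$. So the integrand is at most
\[
\frac{n^C}\eta\exp\Big(-\Big(\frac\pi4-\frac12\Big)M|y|-\frac{M\xi^2}{2\eta}\Big)\le\frac{n^C}\eta\,e^{-M\eta/8}.
\]
Since $M\eta\ge\sqrt M$ and $n$ is comparable to a power of $M$, the integral is $o(1/M)$. The residue theorem gives
\[
|f(x)|\le\sum_{|z_i-x|\le\eta}|f(z_i)|\,\Big|\frac{\sin\pi M(x-z_i)}{\pi M(x-z_i)}\Big|+o(1/M).
\]
The squares of the last factors sum to at most $1$. So $|f(x)|\le C/M$ by \eqref{sample}, and \eqref{small} follows from \eqref{sine}.

\subsubsection*{Conclusion}

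The harmonic measure $\hm$ of $[0,2]$ has a density $\hm'$ which is bounded below by a positive constant and lies in $L^{3/2}$. By \eqref{small} and H\"older's inequality, $G_j$ contributes at most $-2\hm(G_j)\log M+C$ to the integral in \eqref{harm}. The rest of $[0,2]$ contributes at most $C$, because $\log(|P|^2w)\le|P|^2w/\hm'+\log\hm'$. Hence there is a $\kappa\in(0,1)$, independent of $j$, such that
\[
\log\Lambda_m\le2(m-N)g_E(4)-\kappa\log n+C .
\]
Choose integers $n$ so that, with $t=n/N_j$, we have $s\to(1+\kappa)/2$. Formula \eqref{pk2} with $\alpha=2$ gives
\[
\log\frac{p_k}{p_0}\le\Big(\frac{k(1-\kappa)}2-\frac{k^2}2+o(1)\Big)\log n\to-\infty
\]
for each $k\ge1$. By Theorem \ref{T2}, $\sigma$ is bounded, so $|X|$ is uniformly integrable by \eqref{mom}. Therefore $\sigma\to0$. \qed

\end{document}
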